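\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Ce}{\mathcal E}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathcal P}
\newcommand{\om}{\overline\mu}
\newcommand{\um}{\underline\mu}
\newcommand{\ep}{\epsilon}
\newcommand{\aff}{\operatorname{aff}}

\title{Strong laws of large numbers for sub-linear expectations\\ under limited independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much independence the strong laws of large numbers for sub-linear expectations require. Let the $X_n$ be identically distributed with a finite Choquet first moment, and let $X_n$ be independent, in Peng's sense, of any set of fewer than $k(n)$ of its predecessors. We show that the cluster points of the empirical averages lie between two expected shortfalls, at a level given by a series test, and that these bounds are attained for every $k$. Under mean uncertainty, Chen's bounds are guaranteed if and only if $k(n)/\log\log n\to\infty$. Without mean uncertainty, pairwise independence suffices under an $L\log L$ tail condition, and under no weaker tail condition. For linear expectations the result reduces to Etemadi's theorem.
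\end{abstract}

\noindent\textbf{Keywords:} capacity, strong law of large numbers, limited independence, sub-linear expectation, expected shortfall

\noindent\textbf{MSC:} 60F15, 60G50

\section{Introduction}

Kolmogorov's strong law of large numbers uses very little of the independence that it assumes. By Etemadi's theorem \cite{Et}, pairwise independence is enough. When the probability measure is uncertain, the usual substitute for independence is the notion introduced by Peng \cite{Pe} for sub-linear expectations. In this paper we find how much of that independence the strong laws need, and what replaces them when less is available.

Let $\CP$ be a nonempty set of probability measures on $(\Omega,\mathcal F)$. It generates the capacities and expectations
\[
\V(A)=\sup_{P\in\CP}P(A),\quad v(A)=\inf_{P\in\CP}P(A),\quad
\E[\xi]=\sup_{P\in\CP}E_P[\xi],\quad \Ce[\xi]=\inf_{P\in\CP}E_P[\xi].
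\]
For identically distributed $X_1,X_2,\dots$ write $S_n=X_1+\dots+X_n$, $\om=\E[X_1]$ and $\um=\Ce[X_1]$. Let $C(\{x_n\})$ denote the set of real cluster points of $\{x_n\}$. For independent and identically distributed (IID) variables with $\E[|X_1|^{1+\alpha}]<\infty$, Chen \cite{Ch} (see also \cite{CWL}) proved that
\begin{equation}\label{chen1}
v\Big(\um\le\liminf_{n\to\infty}S_n/n\le\limsup_{n\to\infty}S_n/n\le\om\Big)=1.
\end{equation}
When $\V$ is upper continuous he also proved that, for every $b\in[\um,\om]$,
\begin{equation}\label{chen2}
\V\Big(\limsup_{n\to\infty}S_n/n=\om\Big)=\V\Big(\liminf_{n\to\infty}S_n/n=\um\Big)=\V\big(b\in C(\{S_n/n\})\big)=1.
\end{equation}

Zhang \cite{Z1,Z3} reduced the moment assumption to
$C_\V[|X_1|]:=\int_0^\infty\V(|X_1|>t)\,dt<\infty$,
and showed that this is necessary for regular sub-linear expectations. Song \cite{So} and Zhang \cite{Z3,Z4} replaced upper continuity by regularity, and Ter\'an \cite{Te} showed that \eqref{chen2} needs some assumption of this kind. Independence has been relaxed to extended negative dependence \cite{Z2}, pseudo-independence \cite{GL} and $m$-dependence \cite{GZ}. Each of these conditions still constrains a positive proportion of $X_1,\dots,X_n$ jointly. Fu \cite{Fu} treats blockwise $m$-dependent and orthogonal variables, and Kozlov \cite{Ko} adapts Etemadi's truncation to IID variables. Maccheroni and Marinacci \cite{MM} need only pairwise independence, but their capacity is totally monotone and their bounds are Choquet integrals. See \cite{Z5} for recent laws of that type without total monotonicity.

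We assume only that $X_n$ is independent of any set of fewer than $k(n)$ of its predecessors, where $k(n)\ge2$ is nondecreasing. With $x^{(t)}=(-t)\vee(x\wedge t)$ and $\inf\emptyset=\infty$, put
\begin{equation}\label{Lambda}
\Delta(t)=\E[X_1^{(t)}]-\Ce[X_1^{(t)}],\qquad
\Lambda=\inf\Big\{L>1:\ \sum_{n=1}^\infty\frac{\Delta(n)}{n}L^{-k(n)}<\infty\Big\}.
\end{equation}
For $1\le L<\infty$, the worst-case expected shortfalls at level $1/L$ are
\begin{equation}\label{ES}
\om_L=\inf_{c\in\R}\big\{c+L\,\E[(X_1-c)^+]\big\},\qquad
\um_L=\sup_{c\in\R}\big\{c-L\,\E[(X_1-c)^-]\big\}.
\end{equation}
We denote their limits as $L\to\infty$ by $\om_\infty$ and $\um_\infty$.

Our first result is that $C_\V[|X_1|]<\infty$ implies
\[
v\Big(\um_\Lambda\le\liminf_{n\to\infty}S_n/n\le\limsup_{n\to\infty}S_n/n\le\om_\Lambda\Big)=1.
\]
For $\Lambda=1$ this is \eqref{chen1}. That case includes IID sequences. It also includes Etemadi's theorem, since $\Delta\equiv0$ for a linear expectation.

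Our second result is that, for every $k$ and a wide class of marginal distributions, the cluster set can be exactly $[\um_\Lambda,\om_\Lambda]$. This gives a necessary and sufficient condition for \eqref{chen1} in terms of $k$, the means and the tail. If $\um<\om$, then
\[
\Lambda=\exp\Big(\limsup_{n\to\infty}\frac{\log\log n}{k(n)}\Big),
\]
and the condition is $k(n)/\log\log n\to\infty$. For example, take a coin whose chance of heads lies in $[0.4,0.6]$. If $k(n)\sim c\log\log n$, the largest possible cluster point of the frequency of heads is $\min\{1,0.6e^{1/c}\}$. If $k$ is bounded, it is $1$. We also find the exact interval for every finite-valued marginal, and the amount of independence that forces \eqref{chen2}.

The proofs borrow three classical devices. These are Rio's dyadic truncation \cite{Ri} (see also \cite{Th}), the symmetric polynomials of Schmidt, Siegel and Srinivasan \cite{SSS}, and splitting at a first passage time as in Hoffmann-J{\o}rgensen \cite{HJ}. The main point is to obtain the \emph{product} of the two small factors in \eqref{Lambda}. We split a deviation into two parts and spend $k-2$ variables on the first, which gives a factor of order $L^{-k}$. After the resulting change of measure the later variables still satisfy pairwise bounds, and these give the factor $\Delta$.

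\section{Notation and lemmas}

As in \cite{Ch}, we state Peng's notions with Borel test functions.

\begin{definition}
A random variable $Y$ is \emph{independent} of a random vector $Z$ if
$\E[\varphi(Z,Y)]=\E[\overline\varphi(Z)]$ for every bounded Borel $\varphi$ such that $\overline\varphi(z):=\E[\varphi(z,Y)]$ is Borel. Random variables $X$ and $Y$ are \emph{identically distributed} if $\E[g(X)]=\E[g(Y)]$ for every bounded Borel $g$.
\end{definition}

Throughout, $k:\N\to\{2,3,\dots\}$ is nondecreasing, and $X_I=(X_i)_{i\in I}$.

\begin{definition}
An identically distributed sequence $\{X_n\}$ is \emph{$k$-wise IID} if $X_n$ is independent of $X_I$ whenever $I\subset\{1,\dots,n-1\}$ and $|I|<k(n)$.
\end{definition}

Thus $k\equiv2$ gives pairwise independence, and $k(n)=n+1$ gives IID sequences. If $\{X_n\}$ is $k$-wise IID, so is $\{g(X_n)\}$ for every Borel $g$.

Let $\{X_n\}$ be $k$-wise IID with $K:=C_\V[|X_1|]<\infty$. Put $G(t)=\V(|X_1|>t)$ and $\tau(t)=\int_t^\infty G(u)\,du$. Since $\E[|X_1^{(t)}-X_1^{(t')}|]\le|\tau(t)-\tau(t')|$, we have
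\begin{equation}\label{Delta}
0\le\Delta(t)\le2K,\quad |\Delta(t)-\Delta(t')|\le2|\tau(t)-\tau(t')|,\quad
|\Delta(t)-(\om-\um)|\le2\tau(t).
\end{equation}
For a function $w\ge0$, let $\Lambda[w]$ be defined by \eqref{Lambda} with $w$ in place of $\Delta$. For $j\ge0$ set
\[
k_j=\min\{k(2^j),\lfloor\sqrt j\rfloor+2\},\qquad \Delta_j=\Delta(2^j),\qquad
a_j=2^{-j}\int_0^{2^j}2tG(t)\,dt,
\]
\[
\widetilde\Delta_j=\sum_{q=0}^j2^{(q-j)/4}\Delta_q,\qquad \widetilde a_j=\sum_{q=0}^j2^{(q-j)/4}a_q .
\]
The monotonicity of $G$ and Fubini's theorem give
\begin{equation}\label{aj}
2^jG(2^j)\le a_j\le2K,\quad \E\big[(X_1^{(2^j)})^2\big]\le2^ja_j,\quad
\sum_ja_j\le4K,\quad \sum_j\widetilde a_j<\infty.
\end{equation}

\begin{lemma}\label{basic}
{\rm(1)} $\Lambda\le\Lambda[1]=\exp(\limsup_n\log\log n/k(n))$, and $\Lambda=\Lambda[1]$ if $\um<\om$.

{\rm(2)} The function $L\mapsto\om_L$ is nondecreasing and continuous on $[1,\infty)$. Moreover $\om_1=\om$ and $\V(X_1>\om_\infty)=0$. The symmetric statements hold for $\um_L$.

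{\rm(3)} If $L>\Lambda$, then $\sum_j\widetilde\Delta_jL^{-k_j}<\infty$.
\end{lemma}

\begin{proof}
(1) If $\log L>\limsup\log\log n/k(n)$, then eventually $L^{-k(n)}\le(\log n)^{-\alpha}$ for some $\alpha>1$, so $\sum L^{-k(n)}/n<\infty$. Conversely, if this series converges, then $L^{-k(n)}\log n$ is bounded by monotonicity. Hence $k(n)\to\infty$ and $\limsup\log\log n/k(n)\le\log L$. The other claims follow from \eqref{Delta}.

(2) We have $\om_1=\inf_c\E[X_1\vee c]=\om$, because $\E[X_1\vee c]\le\om+\tau(|c|)$ for $c<0$. As an infimum of nondecreasing affine functions, $\om_L$ is nondecreasing, concave and upper semicontinuous. It is therefore continuous. If $L\V(X_1>t)\ge1$, then $c+L\E[(X_1-c)^+]\ge t$ for every $c$. So $\V(X_1>t)=0$ for all $t>\om_\infty$.

(3) For $2^{j-1}<n\le2^j$, \eqref{Delta} gives
\[
\Delta_jL^{-k(2^j)}\le\Delta(n)L^{-k(n)}+2\big(\tau(2^{j-1})-\tau(2^j)\big).
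\]
Averaging over $n$ and summing over $j$ yields $\sum\Delta_jL^{-k(2^j)}<\infty$. Since $\sum L^{-\sqrt j}<\infty$, also $\sum\Delta_jL^{-k_j}<\infty$. The claim follows because $L^{-k_j}\le L^{-k_q}$ for $q\le j$.
\end{proof}

Independence enters our upper bounds only through the next lemma, a $k$-wise form of the pseudo-independence of \cite{GL}.

\begin{lemma}\label{cond}
Let $P\in\CP$, let $I\subset\{1,\dots,n-1\}$ with $|I|<k(n)$, and let $g$ be a bounded or nonnegative Borel function. Then
\[
E_P[g(X_n)\mid X_I]\le\E[g(X_1)]\qquad P\text{-a.s.}
\]
In particular, if $g\ge0$, $I\subset(2^j,\infty)$ and $|I|\le k_j$, then $E_P[\prod_{i\in I}g(X_i)]\le\E[g(X_1)]^{|I|}$.
\end{lemma}

\begin{proof}
For bounded $g$ and a Borel set $A$, take $\varphi(z,y)=\mathbf 1_A(z)(g(y)-\E[g(X_1)])$. Then $\overline\varphi=0$, so $E_P[\varphi(X_I,X_n)]\le0$. Monotone convergence and induction on $|I|$ give the rest.
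\end{proof}

\begin{lemma}\label{top}
Let $M_j$ be the maximum of $\sum_{i\in I}|X_i|$ over $I\subset(2^j,2^{j+1}]$ with $|I|\le k_j$. Then $2^{-j}M_j\to0$ $P$-a.s.\ for every $P\in\CP$.
\end{lemma}

\begin{proof}
Put $N_j(t)=\min\{k_j,\#\{i\in(2^j,2^{j+1}]:|X_i|>t\}\}$, so that $M_j=\int_0^\infty N_j(t)\,dt$. By \eqref{aj}, $P(N_j(2^j)>0)\le a_j$.

Fix $\ep>0$. For $0\le l<j$ let $u=2^{j-l}a_l\ge2^jG(2^l)$ and $m=\lceil2eu+\ep2^{(j-l)/2}\rceil$. The event $\{N_j(2^l)\ge m\}$ is empty if $m>k_j$. Otherwise, by Lemma \ref{cond}, its probability is at most
\[
\frac{u^m}{m!}\le\Big(\frac{eu}m\Big)^m\le eu\,2^{1-m}\le2e\,a_l\,2^{j-l}\,2^{-\ep2^{(j-l)/2}}.
\]
The right side is summable over all pairs $l<j$. By the Borel--Cantelli lemma, almost surely, for all large $j$,
\[
M_j\le k_j2^{j/2}+\sum_{l=\lfloor j/2\rfloor}^{j-1}2^lN_j(2^l)
\le k_j2^{j/2}+2^j\Big(2e\sum_{l\ge\lfloor j/2\rfloor}a_l+3\ep\Big).
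\]
Let $j\to\infty$ and then $\ep\to0$.
\end{proof}

The following maximal inequality uses Rio's decomposition. Write $[m]_p=2^p\lfloor m/2^p\rfloor$.

\begin{lemma}\label{max}
For each $\ep>0$ there are $\kappa$ and $j_0$, depending only on $\ep$ and $G$, with the following property. Let $n=2^j$ with $j\ge j_0$. Suppose that, under a probability $Q$,
\begin{equation}\label{pair}
E_Q[g(Y_i)]\le\E[g(X_1)],\qquad E_Q[g(Y_{i'})\mid Y_i]\le\E[g(X_1)]\quad(i<i')
\end{equation}
for all indices in $\{1,\dots,n\}$ and all bounded Borel $g$. Let $b\ge\om$ and $T_m=\sum_{i\le m}(Y_i^{(n)}-b)$. Then, for $0\le p\le j+1$,
\[
Q\Big(\max_{0\le m\le n}(T_m-T_{[m]_p})>\ep n\Big)\le\kappa\big(\widetilde a_j+2^{(p-j)/4}\widetilde\Delta_j\big).
\]
For $p=j+1$ the maximum is simply $\max_{m\le n}T_m$.
\end{lemma}

\begin{proof}
Put $Z_{i,q}=Y_i^{(2^q)}-\E[X_1^{(2^q)}]$. With $D$ ranging over the dyadic subintervals of $(0,n]$, set
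\[
W_q=\max_{|D|=2^q}\Big|\sum_{i\in D}Z_{i,q}\Big|,\qquad
R_l=2^l\max_{|D|=2^{l+1}}\#\{i\in D:|Y_i|>2^l\}.
\]
The interval $([m]_p,m]$ is the union of the intervals $([m]_{q+1},[m]_q]$, $0\le q<p$. The $q$th of these is either empty or dyadic of length $2^q$, and on it we use
\[
Y_i^{(n)}-b\le Z_{i,q}+\tau(2^q)+\sum_{l=q}^{j-1}2^l\mathbf 1_{\{|Y_i|>2^l\}}.
\]
For fixed $l$, the intervals with $q\le l$ lie in a single dyadic interval of length $2^{l+1}$. Hence
\begin{equation}\label{rio}
T_m-T_{[m]_p}\le\sum_{q<p}W_q+\sum_{l<j}R_l+\sum_{q\le j}2^q\tau(2^q).
\end{equation}
Since $\tau(t)\to0$, the last sum is at most $\ep n/2$ for $j\ge j_0$.

By \eqref{pair} and \eqref{aj}, $E_Q|Z_{i,q}|\le2K$ and $E_Q[Z_{i,q}^2]\le2^{q+2}a_q$. Also $-\Delta_q\le E_Q[Z_{i',q}\mid Y_i]\le0$ for $i<i'$, so $E_Q[Z_{i,q}Z_{i',q}]\le2K\Delta_q$. Bounding a maximum of squares by their sum, we get
\[
E_Q[W_q^2]\le2^{j+q}(4a_q+2K\Delta_q).
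\]
Each count in $R_l$ has second moment at most $2^{l+1}G(2^l)+(2^{l+1}G(2^l))^2$. Thus
\[
E_Q[R_l^2]\le2^{j+l}(1+4K)a_l.
\]
Now use the Cauchy--Schwarz inequality in the form $(\sum_{q\le j}x_q)^2\le4\sum_{q\le j}2^{(j-q)/2}x_q^2$. For a constant $\kappa'$ depending only on $K$, it gives
\[
n^{-2}E_Q\Big[\Big(\sum_{q<p}W_q+\sum_{l<j}R_l\Big)^2\Big]
\le\kappa'\Big(\sum_{q\le j}2^{(q-j)/2}a_q+\sum_{q<p}2^{(q-j)/2}\Delta_q\Big).
\]
The right side is at most $\kappa'(\widetilde a_j+2^{(p-j)/4}\widetilde\Delta_j)$. Chebyshev's inequality and \eqref{rio} finish the proof.
\end{proof}

We next prepare the examples that attain our bounds. A \emph{law} means a Borel probability measure. For a convex set $\Theta$ of laws, the affine hull $\aff\Theta$ consists of the signed measures $(1+M)\theta_1-M\theta_2$ with $M>0$ and $\theta_1,\theta_2\in\Theta$.

\begin{definition}\label{marg}
A \emph{marginal} is a nonempty convex set $\Theta$ of laws on $\R$, Borel for the weak topology, such that $\int_0^\infty\sup_{\theta\in\Theta}\theta(|x|>t)\,dt<\infty$. A sequence \emph{has marginal $\Theta$} if $\E[g(X_n)]=\sup_{\theta\in\Theta}\int g\,d\theta$ for all $n$ and all bounded Borel $g$.

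A marginal is \emph{full} if every law dominated by a multiple of a member of $\Theta$ lies in $\aff\Theta$.

Let $\mu_1\le\mu_2$. Let $H:[0,\infty)\to[0,1]$ be nonincreasing and integrable, with $H(c_0)=1$ for some $c_0>|\mu_1|\vee|\mu_2|$. We denote by $\Theta(\mu_1,\mu_2,H)$ the set of all laws $\theta$ with mean in $[\mu_1,\mu_2]$ and $\theta(|x|>t)\le H(t)$ for all $t\ge0$. We put $\tau_H(t)=\int_t^\infty H(u)\,du$.
\end{definition}

The quantities $G$, $\Delta$, $\um_L$ and $\om_L$ depend only on the marginal. The set $\Theta(\mu_1,\mu_2,H)$ is a weakly compact marginal. It is full if $\mu_1<\mu_2$. Indeed, let $\delta_x$ be the point mass at $x$. If a law $\nu$ is dominated by a multiple of a member, then $(1-u)\delta_{(\mu_1+\mu_2)/2}+u\nu$ is a member for small $u>0$. The same argument shows that a coin of uncertain bias has a full marginal. So does a density band $\{\theta:\alpha\theta_0\le\theta\le\beta\theta_0\}$, $\alpha<1<\beta$, around an integrable law $\theta_0$.

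\begin{lemma}\label{dual}
Let $\Theta$ be a marginal and $1<L<\infty$. The means of the laws $\nu$ that satisfy $\nu\le L\theta$ for some $\theta\in\Theta$ form an interval with endpoints $\um_L$ and $\om_L$.
\end{lemma}

\begin{proof}
These laws form a convex set, so their means form an interval. Put $F(c,\theta)=c+L\int(x-c)^+d\theta$. The classical formula for the expected shortfall \cite[Section 4.4]{FS} states that $\inf_cF(c,\theta)$ is the largest mean of a law $\nu\le L\theta$.

We have $F(0,\theta)\le LK$ and $F(c,\theta)\ge\max\{c,(1-L)c-LK\}$. So $c$ may be restricted to a compact interval that does not depend on $\theta$. Since $F$ is continuous and convex in $c$ and affine in $\theta$, the minimax theorem \cite{Fa} gives $\sup_\theta\inf_cF=\inf_c\sup_\theta F=\om_L$. The other endpoint is symmetric.
\end{proof}

\begin{definition}
Given $k$ and a marginal $\Theta$, call $b\in\R$ \emph{reachable} if the following holds for each $\eta>0$. There is a nonincreasing sequence $q_j\ge0$ with $\sum q_j=\infty$, and for every large $j$ there is a law $Q_j$ of a vector $(\xi_1,\dots,\xi_{2^j})$, such that

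(i) the conditional law of $\xi_m$ given $\xi_I$ is a.s.\ in $\Theta$ whenever $I\subset\{1,\dots,m-1\}$ and $|I|<k(2^{j+1})$;

(ii) $Q_j(|2^{-j}\sum_i\xi_i-b|\le\eta)\ge q_j$.
\end{definition}

The set of reachable numbers is closed. It contains $[\um,\om]$, as we see by taking for $Q_j$ a power of a member of $\Theta$.

\begin{lemma}\label{glue}
For every $k$ and every marginal $\Theta$ there are a $k$-wise IID sequence with marginal $\Theta$ and a measure $P\in\CP$ such that, $P$-a.s., every reachable number belongs to $C(\{S_n/n\})$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $X_n$ be the coordinates on $\Omega=\R^\N$. For bounded Borel $\varphi$ write $\overline\varphi(z)=\sup_{\theta\in\Theta}\int\varphi(z,y)\,\theta(dy)$. Let $\CP$ consist of all laws $P$ such that
\begin{equation}\label{model}
E_P[\varphi(X_I,X_n)]\le E_P[\overline\varphi(X_I)]
\end{equation}
whenever $\overline\varphi$ is Borel, $I\subset\{1,\dots,n-1\}$ and $|I|<k(n)$. Inequality \eqref{model} holds if the conditional law of $X_n$ given $X_I$, or given the whole past, lies in $\Theta$. In particular $\theta^{\otimes\N}\in\CP$ for $\theta\in\Theta$. Together with the case $I=\emptyset$ of \eqref{model}, this shows that the marginal is $\Theta$.

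By \eqref{model}, $\E[\varphi(X_I,X_n)]\le\E[\overline\varphi(X_I)]$. For the converse fix $P\in\CP$ and $\ep>0$. The pairs $(z,\theta)$ with $\theta\in\Theta$ and $\int\varphi(z,y)\,\theta(dy)\ge\overline\varphi(z)-\ep$ form a Borel set with nonempty sections. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, this set has a universally measurable selection $z\mapsto\theta_z$. Define $P'$ by keeping the $P$-law of $(X_1,\dots,X_{n-1})$, drawing $X_n$ from $\theta_{X_I}$, and drawing the later coordinates independently from a fixed member of $\Theta$. Then $P'\in\CP$ and $E_{P'}[\varphi(X_I,X_n)]\ge E_P[\overline\varphi(X_I)]-\ep$. So the sequence is $k$-wise IID.

\textbf{Step 2.} Let $b_1,b_2,\dots$ list a countable dense set of reachable numbers, each infinitely often. We build $P$ in stages, by concatenating independent blocks.

At stage $i$ take the laws $Q_j$ that correspond to $b_i$ and $\eta=2^{-i}$, and put $d=2i+1$. Append blocks with laws $Q_j$ for $j=j_1,j_1+d,j_1+2d,\dots$. Here $j_1$ is so large that these laws exist and $2^{j_1-d}$ exceeds the length already used. End the stage when the product of the numbers $1-q_j$ is at most $2^{-i}$. This happens because $q_j$ is nonincreasing and not summable.

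The number $N_j$ of coordinates before block $j$ satisfies $N_j\le2^{j-d+1}=4^{-i}2^j$. So the indices in this block are at most $2^{j+1}$. Property (i) and the independence of the blocks give $P\in\CP$.

With probability at least $1-2^{-i}$, the event in (ii) occurs in some block of stage $i$. Let $j^*$ be the last such block. The event $\{j^*=j\}$ is independent of $S_{N_j}$, and Markov's inequality gives $P(|S_{N_j}|>2^{j-i})\le K2^{-i}$. Hence, with probability at least $1-(K+1)2^{-i}$, the last index $n$ of block $j^*$ satisfies
\[
|S_n/n-b_i|\le(2+|b_i|)2^{-i}.
\]
By the Borel--Cantelli lemma every listed number is a.s.\ a cluster point. As the cluster set is closed, the lemma follows.
\end{proof}

\begin{lemma}\label{block}
Let $L>1$, let $\theta$ belong to a marginal $\Theta$, and let $\nu\le L\theta$ be a law. The mean of $\nu$ is reachable in each of the following cases:

{\rm(a)} $\nu\in\aff\Theta$ and $L<\Lambda[1]$;

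{\rm(b)} $\Theta=\Theta(\mu,\mu,H)$ and $L<\Lambda[\tau_H]$.
\end{lemma}

\begin{proof}
Choose $s\in(0,1)$ so small that $L'=L/(1-s)$ satisfies the same strict inequality as $L$. Put $\ell_j=(L')^{-k(2^{j+1})}$. By Cauchy's condensation test, $\sum\ell_j=\infty$ in case (a), and $\sum\tau_H(2^{j+1})\ell_j=\infty$ in case (b).

(a) Write $\nu=(1+M)\theta_1-M\theta_2$ and put $\theta'=(1-s)\theta+s\theta_2$. Then $\nu\le L'\theta'$. For $0\le u\le u_0:=\min\{1,s/M\}$,
\[
\frac{\theta'+u\nu}{1+u}=\frac{(1-s)\theta+(s-uM)\theta_2+u(1+M)\theta_1}{1+u}\in\Theta .
\]
Let $p_j=u_0\ell_j$ and $Q_j=((\theta')^{\otimes2^j}+p_j\nu^{\otimes2^j})/(1+p_j)$. The conditional law in (i) is $(\theta'+u\nu)/(1+u)$, where $u=p_j\prod_{i\in I}\frac{d\nu}{d\theta'}(\xi_i)\le u_0$. So (i) holds. By the weak law for $\nu$, (ii) holds with $q_j=p_j/4$.

(b) Let $\gamma=\int x\,d\nu-\mu$. Since $\mu$ is reachable, we may assume by symmetry that $\gamma>0$. We cancel this excess mean by rare large negative values. Put
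\[
\pi_j=\sum_{l\ge j}\big(H(2^l)-H(2^{l+1})\big)\delta_{-2^l},\qquad d_j=\int(\mu-x)\,d\pi_j .
\]
Then $\pi_j(|x|>t)\le H(t)$ for all $t$, and $\int|x|\,d\pi_j=2^jH(2^j)+\sum_{l>j}2^{l-1}H(2^l)$. Hence, for large $j$,
\[
0<\tau_H(2^j)/4\le d_j\le1,\qquad d_j\ge2^{j-1}\pi_j(\R).
\]
The measure $\sigma_j=\gamma\pi_j/d_j$ has mass $w_j\le2\gamma2^{-j}$, and the law $\nu_j=(\nu+\sigma_j)/(1+w_j)$ has mean $\mu$.

Let $\theta'=(1-s)\theta+s\delta_\mu$, so that $\nu\le L'\theta'$. For $t\ge c_0$, the law $(1-u)\theta'+u\nu_j$ gives $\{|x|>t\}$ mass at most $(1-s+uL+u\gamma/d_j)H(t)$. Therefore
\begin{equation}\label{mix}
(1-u)\theta'+u\nu_j\in\Theta\qquad\text{for }0\le u\le u_j:=sd_j/(L+\gamma).
\end{equation}

We define $Q_j$ by means of a hidden state, which is initially active with probability $p_j=u_j\ell_j/2\le1/2$ and passive otherwise. In the passive state we draw from $\theta'$ and stay passive. In the active state, with probability $1/(1+w_j)$ we draw from $\nu$ and stay active. Otherwise we draw from $\sigma_j/w_j$ and become passive.

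The conditional law in (i) is $(1-u)\theta'+u\nu_j$, where $u$ is the conditional probability of being active just before step $m$. For Borel $A$,
\[
Q_j(\text{active before step }m,\ \xi_I\in A)\le p_j\nu^{\otimes I}(A)
\le\frac{u_j}2(\theta')^{\otimes I}(A)\le u_jQ_j(\xi_I\in A).
\]
So $u\le u_j$, and \eqref{mix} gives (i). The state stays active throughout with probability $p_j(1+w_j)^{-2^j}\ge p_je^{-2\gamma}$. Given this event, the coordinates are independent with law $\nu$. Thus (ii) holds with $q_j$ equal to a small constant times $\tau_H(2^{j+1})\ell_j$.
\end{proof}

\section{Main results}

Recall that $\Lambda$, $\um_L$ and $\om_L$ are defined in \eqref{Lambda} and \eqref{ES}.

\begin{theorem}\label{main}
Let $k:\N\to\{2,3,\dots\}$ be nondecreasing.

{\rm(I)} Every $k$-wise IID sequence with $C_\V[|X_1|]<\infty$ satisfies
\[
v\Big(\um_\Lambda\le\liminf_{n\to\infty}S_n/n\le\limsup_{n\to\infty}S_n/n\le\om_\Lambda\Big)=1.
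\]
In particular \eqref{chen1} holds if $\sum_n n^{-1}\Delta(n)e^{-\ep k(n)}<\infty$ for every $\ep>0$, and hence if $k(n)/\log\log n\to\infty$.

Now let $\Theta$ be any full marginal or any marginal $\Theta(\mu_1,\mu_2,H)$. There is a $k$-wise IID sequence with marginal $\Theta$ for which

{\rm(II)}
\[
\V\Big(\liminf_{n\to\infty}S_n/n=\um_\Lambda,\ \limsup_{n\to\infty}S_n/n=\om_\Lambda\Big)=1;
\]

{\rm(III)}
\[
\V\big(C(\{S_n/n\})=[\um_\Lambda,\om_\Lambda]\cap\R\big)=1.
\]
Both events have probability one under a single $P\in\CP$.
\end{theorem}

\begin{proof}
We start with (I). By symmetry it suffices to treat the upper bound. By Lemma \ref{basic}(2) we may assume $\Lambda<\infty$. Fix $P\in\CP$, $L>\Lambda$ and $c\in\R$, and put
\[
f(x)=(x-c)^+,\qquad\beta=\E[f(X_1)],\qquad b=c+L\beta\ge\om.
\]
The infimum of $b$ over $L$ and $c$ is $\om_\Lambda$. So it is enough to show that $\limsup S_n/n\le b$ $P$-a.s.

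Fix $\ep\in(0,1)$. Below, $j$ is large, $n=2^j$, and $\kappa$ denotes constants that depend only on $\ep$, $L$, $c$ and the distribution of $X_1$. Set
\[
T_m=\sum_{i=n+1}^{n+m}(X_i^{(n)}-b)\quad(m\ge0),\qquad
\Gamma_j=\{M_j+k_j(|b|+|c|)\le\ep n/2\}.
\]
By Lemma \ref{top}, almost surely $\Gamma_j$ occurs for all large $j$. On $\Gamma_j$ we have $X_{n+m}^{(n)}=X_{n+m}$ and $T_m-T_{m-1}\le\ep n$ for $1\le m\le n$.

\textbf{Step 1.} For $0\le s<t\le n$ let
\[
B_t=\Big\{\max_{0\le m\le n}(T_{t+m}-T_t)>\ep n\Big\},\qquad
A_{s,t}=\Gamma_j\cap\{T_t-T_s>\ep n\}\cap B_t.
\]
With $h=k_j-2$ and the convention $0^0=1$, we claim that
\begin{equation}\label{product}
P(A_{s,t})\le\kappa\,\lambda_{s,t}^{\,h}\,(\widetilde a_j+\widetilde\Delta_j),\qquad
\lambda_{s,t}=\frac{(t-s)\beta}{(t-s)L\beta+\ep n/2}.
\end{equation}

Let $U$ be the sum of $f(X_{i_1})\cdots f(X_{i_h})$ over all ordered $h$-tuples of distinct indices in $(n+s,n+t]$, with $U=1$ if $h=0$. Lemma \ref{cond} gives $E_P[U]\le((t-s)\beta)^h$. On $A_{s,t}$,
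\[
\sum_{i=n+s+1}^{n+t}f(X_i)\ge T_t-T_s+(t-s)(b-c)>\ep n+(t-s)L\beta,
\]
while any set of at most $h$ terms of this sum contributes at most $\ep n/2$. Summing over one index at a time, we obtain
\[
U\ge\big((t-s)L\beta+\ep n/2\big)^h\qquad\text{on }A_{s,t}.
\]
If $E_P[U]=0$, then $P(A_{s,t})=0$. Otherwise put $dQ=U\,dP/E_P[U]$. The two bounds on $U$ give
\[
P(A_{s,t})\le\lambda_{s,t}^{\,h}\,Q(B_t).
\]

Let $n+t<i<i'$. A term of $U$, together with $X_i$, involves $h+1<k(i')$ predecessors of $X_{i'}$. Applying Lemma \ref{cond} to each term, we get
\[
E_P\big[U\mathbf 1_A(X_i)\big(g(X_{i'})-\E[g(X_1)]\big)\big]\le0
\]
for all Borel $A$ and bounded Borel $g$. In the same way $E_Q[g(X_i)]\le\E[g(X_1)]$. So the variables $Y_i=X_{n+t+i}$ satisfy \eqref{pair} under $Q$. Lemma \ref{max} with $p=j+1$ gives $Q(B_t)\le\kappa(\widetilde a_j+\widetilde\Delta_j)$, which proves \eqref{product}.

\textbf{Step 2.} We cover a deviation by events $A_{s,t}$, using a coarse and a fine grid. Fix an integer $r_0\ge0$ with $2^{1-r_0}\beta/\ep\le L^{-5}$, and put
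\[
r=r_0+\lceil4k_j\log_2L\rceil,\qquad p=j-r.
\]
As $k_j\le\sqrt j+2$, we have $p\ge0$ for large $j$. Let $O_j=\{\max_{m\le n}(T_m-T_{[m]_p})>\ep n\}$. Lemma \ref{max} with $Q=P$ gives
\begin{equation}\label{osc}
P(O_j)\le\kappa(\widetilde a_j+L^{-k_j}\widetilde\Delta_j).
\end{equation}

Suppose that $\Gamma_j\setminus O_j$ occurs and that $T_m>5\ep n$ for some $m\le n$. Then $T_{[m]_p}>4\ep n$. Let $t$ be the first multiple of $2^p$ with $T_t>2\ep n$. We have $0<t\le m$ and
\[
T_t\le T_{t-1}+\ep n\le T_{t-2^p}+2\ep n\le4\ep n.
\]
Let $s=[t]_{j-r_0}$. This is a multiple of $2^p$ not exceeding $t$, so $T_s\le4\ep n$ as well. Hence both $B_s$ and $B_t$ occur. If $T_s>\ep n$, then $A_{0,s}$ occurs. If not, then $s<t$ and $A_{s,t}$ occurs.

There are at most $2^{r_0}$ events of the first kind, and each has $\lambda_{0,s}\le1/L$. There are at most $2^r\le2^{r_0+1}L^{4k_j}$ events of the second kind. For these $t-s\le2^{-r_0}n$, so $\lambda_{s,t}\le L^{-5}$. From \eqref{product} and \eqref{osc} we conclude that
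\[
P\Big(\Gamma_j\cap\Big\{\max_{m\le n}T_m>5\ep n\Big\}\Big)\le\kappa(\widetilde a_j+L^{-k_j}\widetilde\Delta_j).
\]

\textbf{Step 3.} The last bound is summable, by \eqref{aj} and Lemma \ref{basic}(3). So, $P$-a.s., for all large $j$,
\[
\max_{m\le2^j}\sum_{i=2^j+1}^{2^j+m}(X_i-b)\le5\ep2^j.
\]
Adding over the dyadic blocks gives $\limsup_{N\to\infty}S_N/N\le b+10\ep$. Letting $\ep\to0$ proves the bounds in (I). Its last sentence follows from Lemma \ref{basic}(1) and (2).

We turn to (II) and (III). We claim that every real number in $[\um_\Lambda,\om_\Lambda]$ is reachable. For $\Lambda=1$ this was noted before Lemma \ref{glue}. Otherwise let $1<L<\Lambda$. If $\Theta$ is full, Lemma \ref{block}(a) applies, since $\Lambda\le\Lambda[1]$. This includes $\Theta(\mu_1,\mu_2,H)$ with $\mu_1<\mu_2$. If $\Theta=\Theta(\mu,\mu,H)$, then $\Delta\le2\tau_H$ by \eqref{Delta}. So $\Lambda\le\Lambda[\tau_H]$ and Lemma \ref{block}(b) applies. In both cases Lemma \ref{dual} shows that all of $[\um_L,\om_L]$ is reachable. Letting $L\uparrow\Lambda$ proves the claim.

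Take the sequence and the measure $P$ of Lemma \ref{glue}. Then $P$-a.s.\ the cluster set contains $[\um_\Lambda,\om_\Lambda]\cap\R$. Together with (I), this gives (II) and (III).
\end{proof}

The proof of (I) applies Lemma \ref{cond} only to bounded Lipschitz functions and their increasing limits. So (I) also holds when independence and identical distribution are defined with bounded Lipschitz test functions.

\begin{corollary}\label{iff}
Let $\mu_1,\mu_2,H$ be as in Definition \ref{marg}. The law \eqref{chen1} holds for every $k$-wise IID sequence with $\um=\mu_1$, $\om=\mu_2$ and $\V(|X_1|>t)\le H(t)$ for all $t$, if and only if
\begin{equation}\label{test}
\sum_{n=1}^\infty\frac{e^{-\ep k(n)}}n\Big(\mu_2-\mu_1+\int_n^\infty H(t)\,dt\Big)<\infty
\qquad\text{for every }\ep>0.
\end{equation}
If \eqref{test} fails, some such sequence has $\V(\limsup S_n/n>\om)=1$.

For $\mu_1<\mu_2$, condition \eqref{test} means $k(n)/\log\log n\to\infty$. For $\mu_1=\mu_2$ and bounded $k$, it means $\int_1^\infty H(t)\log t\,dt<\infty$.
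\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{main}(I) and \eqref{Delta}. If \eqref{test} fails, choose $1<L<\Lambda[\mu_2-\mu_1+\tau_H]$ and take $\Theta=\Theta(\mu_1,\mu_2,H)$. The law $\theta$ on $\{-c_0,c_0\}$ with mean $\mu_2$ belongs to $\Theta$ and charges both points. So some law $\nu\le L\theta$ has mean greater than $\mu_2$. This mean is reachable, by Lemma \ref{block}(a) if $\mu_1<\mu_2$ and by Lemma \ref{block}(b) if $\mu_1=\mu_2$. Now apply Lemma \ref{glue}. The last two statements follow from Lemma \ref{basic}(1) and Fubini's theorem.
\end{proof}

For a marginal outside the classes in Theorem \ref{main}, the interval in (I) need not be the smallest possible. The reason is that the averages of a bounded function with no mean uncertainty converge already under pairwise independence. For finite-valued variables this is the only further constraint, as the next theorem shows. We do not determine the smallest interval for an arbitrary marginal with infinite support.

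\begin{theorem}\label{finite}
Let $\Theta$ be a nonempty compact convex set of laws on a finite set $F\subset\R$. Let $\Theta_k$ be the set of laws $\nu\in\aff\Theta$ such that $\nu\le\Lambda[1]\theta$ for some $\theta\in\Theta$, the last condition being omitted if $\Lambda[1]=\infty$. Let $\mathcal M_k$ be the set of their means. Then every $k$-wise IID sequence with marginal $\Theta$ satisfies
\[
v\big(C(\{S_n/n\})\subset\mathcal M_k\big)=1,
\]
and some such sequence satisfies $\V\big(C(\{S_n/n\})=\mathcal M_k\big)=1$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main}(I) to $\{g(X_n)\}$ for $g\in\R^F$. If $\int g\,d\theta$ is constant on $\Theta$, the corresponding $\Delta(t)$ vanishes for large $t$. So the averages of $g(X_n)$ converge to that constant. If $g\ge0$ and $\Lambda[1]<\infty$, the choice $c=0$ in \eqref{ES} bounds their upper limit by $\Lambda[1]\max_{\theta\in\Theta}\int g\,d\theta$.

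Use a countable dense set of functions of each kind. It follows that, outside a $\V$-null set, every cluster point of the empirical distributions lies in $\aff\Theta$. If $\Lambda[1]<\infty$, then by separation it also lies in the closed convex set $\Lambda[1]\Theta-\R_+^F$. Thus it belongs to $\Theta_k$, which proves the first claim.

For the second claim it suffices, by Lemma \ref{glue}, to show that the mean of each $\nu\in\Theta_k$ is reachable. If $\Lambda[1]=1$, then $\nu\in\Theta$. If $\Lambda[1]=\infty$, Lemma \ref{block}(a) applies, since $\nu=(1+M)\theta_1-M\theta_2\le(1+M)\theta_1$. In the remaining case take $\theta\in\Theta$ with $\nu\le\Lambda[1]\theta$. Apply Lemma \ref{block}(a) to $(1-s)\nu+s\theta$ with $L=(1-s)\Lambda[1]+s$, and let $s\downarrow0$.
\end{proof}

Finally we ask when \eqref{chen2} holds for every sequence. This takes much more independence than \eqref{chen1}. We use the following condition from \cite{Z4}, which is weaker than upper continuity of $\V$:
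\begin{equation}\label{closed}
\V\big((X_n)_{n\ge1}\in F_d\big)\downarrow\V\big((X_n)_{n\ge1}\in F\big)
\quad\text{for all closed sets }F_d\downarrow F\text{ in }\R^\N.
\end{equation}

\begin{theorem}\label{attain}
Suppose that $k(n)/\log\log n\to\infty$. Then \eqref{chen2} holds for every $k$-wise IID sequence satisfying $C_\V[|X_1|]<\infty$ and \eqref{closed}, if and only if there is a set $J\subset\N$ of upper density one with $|J\cap[1,n]|\le k(n)$ for all $n$.
\end{theorem}

When $k(n+1)\le k(n)+1$ for all $n$, this condition says that $\limsup k(n)/n=1$.

\begin{proof}
Suppose that $J$ exists. The subsequence $Y=(Y_1,Y_2,\dots)$ indexed by $J$ is IID. We compare it with a product measure, as in \cite{Z3}. Given $b\in[\um,\om]$, choose laws $\theta_i$ in the convex hull of $\{P\circ X_1^{-1}:P\in\CP\}$ whose means tend to $b$. Put $Q=\bigotimes_i\theta_i$. By induction on $d$, we have $\int\varphi\,dQ\le\E[\varphi(Y_1,\dots,Y_d)]$ for bounded Lipschitz functions $\varphi$ of the first $d$ coordinates.

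For a closed $F\subset\R^\N$, let $F_d$ be the cylinder over the closed $1/d$-neighbourhood, in the maximum norm, of the projection of $F$ to $\R^d$. A Lipschitz function lies between $\mathbf 1_F$ and $\mathbf 1_{F_d}$, so $Q(F)\le\V(Y\in F_d)$. Since $F_d\downarrow F$, \eqref{closed} gives $Q(F)\le\V(Y\in F)$. By inner regularity this extends to all Borel sets.

The tails of the $\theta_i$ are bounded by the integrable function $G$. So the classical strong law applies under $Q$, and we obtain $\V(m^{-1}\sum_{i\le m}Y_i\to b)=1$. For the remaining terms and $c>0$,
\[
\frac1n\sum_{i\le n,\ i\notin J}|X_i|\le c\Big(1-\frac{|J\cap[1,n]|}n\Big)+\frac1n\sum_{i\le n}(|X_i|-c)^+ .
\]
By Theorem \ref{main}(I), the last average has upper limit at most $\tau(c)$ outside a $\V$-null set. Let $n\to\infty$ along a sequence on which $|J\cap[1,n]|/n\to1$, and then let $c\to\infty$. This gives $\V(b\in C(\{S_n/n\}))=1$. The cases $b=\um$ and $b=\om$, combined with \eqref{chen1}, give the rest of \eqref{chen2}.

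Conversely, suppose that there is no such $J$. Let $\Omega$ be the compact set of all $\omega\in\{0,1\}^\N$ with $\omega_1+\dots+\omega_n\le k(n)$ for every $n$. Let $X_n(\omega)=\omega_n$, and let $\CP$ consist of all laws on $\Omega$. Then $\E$ is the supremum over $\Omega$, and \eqref{closed} holds by compactness.

Let $\omega\in\Omega$ and $I\subset\{1,\dots,n-1\}$ with $|I|<k(n)$. If we keep $\omega_I$, choose $\omega_n$ freely and set all other coordinates to zero, we stay in $\Omega$. Hence the sequence is $k$-wise IID, with $\om=1$. By assumption $\limsup S_n/n<1$ at every point of $\Omega$, so \eqref{chen2} fails.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ch} Chen Z J. Strong laws of large numbers for sub-linear expectations. Sci China Math, 2016, 59: 945--954
\bibitem{CWL} Chen Z J, Wu P Y, Li B M. A strong law of large numbers for non-additive probabilities. Internat J Approx Reason, 2013, 54: 365--377
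\bibitem{Et} Etemadi N. An elementary proof of the strong law of large numbers. Z Wahrsch Verw Gebiete, 1981, 55: 119--122
\bibitem{Fa} Fan K. Minimax theorems. Proc Natl Acad Sci USA, 1953, 39: 42--47
\bibitem{FS} F\"ollmer H, Schied A. Stochastic Finance: An Introduction in Discrete Time, 3rd ed. Berlin: De Gruyter, 2011
\bibitem{Fu} Fu J L. Strong laws of large numbers for sequences of blockwise $m$-dependent and orthogonal random variables under sublinear expectations. arXiv:2504.07706
\bibitem{GZ} Gu W Y, Zhang L X. Strong law of large numbers for $m$-dependent and stationary random variables under sub-linear expectations. arXiv:2404.01118
\bibitem{GL} Guo X F, Li X P. On the laws of large numbers for pseudo-independent random variables under sublinear expectation. Statist Probab Lett, 2021, 172: 109042
\bibitem{HJ} Hoffmann-J{\o}rgensen J. Sums of independent Banach space valued random variables. Studia Math, 1974, 52: 159--186
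\bibitem{Ke} Kechris A S. Classical Descriptive Set Theory. New York: Springer, 1995
\bibitem{Ko} Kozlov I V. On the strong law of large numbers under sublinear expectations. arXiv:2607.17662
\bibitem{MM} Maccheroni F, Marinacci M. A strong law of large numbers for capacities. Ann Probab, 2005, 33: 1171--1178
\bibitem{Pe} Peng S G. Nonlinear Expectations and Stochastic Calculus under Uncertainty. Berlin: Springer, 2019
\bibitem{Ri} Rio E. Vitesses de convergence dans la loi forte pour des suites d\'ependantes. C R Acad Sci Paris S\'er I Math, 1995, 320: 469--474
\bibitem{SSS} Schmidt J P, Siegel A, Srinivasan A. Chernoff--Hoeffding bounds for applications with limited independence. SIAM J Discrete Math, 1995, 8: 223--250
\bibitem{So} Song Y S. A strong law of large numbers under sublinear expectations. arXiv:2207.04611
\bibitem{Te} Ter\'an P. Sublinear expectations: On large sample behaviours, Monte Carlo method, and coherent upper previsions. In: The Mathematics of the Uncertain. Cham: Springer, 2018
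\bibitem{Th} Th\`anh L V. On Rio's proof of limit theorems for dependent random fields. arXiv:2412.14016
\bibitem{Z1} Zhang L X. Rosenthal's inequalities for independent and negatively dependent random variables under sub-linear expectations with applications. Sci China Math, 2016, 59: 751--768
\bibitem{Z2} Zhang L X. Strong limit theorems for extended independent and extended negatively dependent random variables under non-linear expectations. arXiv:1608.00710
\bibitem{Z3} Zhang L X. The sufficient and necessary conditions of the strong law of large numbers under the sub-linear expectations. arXiv:2104.08471
\bibitem{Z4} Zhang L X. The limit points of the strong law of large numbers under the sub-linear expectations. arXiv:2311.11100
\bibitem{Z5} Zhang L X. The law of large numbers for non-additive capacities without continuity. arXiv:2610.27717
\end{thebibliography}

\end{document}
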